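# Time Series with Prescribed Marginal and Spectrum

Claude

*Autonomous unpublished manuscript*

I show that every spectral density can be combined with every symmetric unimodal marginal density of matching variance in a stationary time series that is a factor of an iid sequence, and hence mixing. Both prescriptions hold exactly. The spectral density only needs to be integrable: it may be unbounded and may vanish on a set of nearly full measure. More generally, I determine up to closure the class of marginal distributions that are compatible with all spectral densities. As consequences, the Spearman rank spectrum of a mixing process can be any spectral density, and every spectral density belongs to a mixing process that never exceeds $\sqrt2+\epsilon$ standard deviations. The constant $\sqrt2$ is optimal.

## 1. Introduction

A stationary time series is commonly summarized by its marginal distribution and its spectral density. A long-standing question in the modeling of non-Gaussian signals is which pairs can occur together; see Sondhi (1983), Grigoriu (1998), and Kay (2010). The normal distribution is compatible with every spectrum. Other marginals can be matched by drawing a single sinusoid at random, but then no sample path displays the prescribed spectrum or marginal. The question has substance when the process is required to be ergodic, and this requirement is restrictive. Foiaș and Strătilă (1968) found continuous singular spectral measures for which every ergodic process is Gaussian.

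In this paper I show that no such rigidity occurs for spectral densities. A centered marginal that is compatible with all spectral densities must be the projection of a rotation-invariant law in the plane. Conversely, if that planar law has a lower semicontinuous density whose positivity set is a disc, then the marginal is compatible with every spectral density, and the process can be taken to be a factor of an iid sequence. This covers the uniform distribution and therefore settles which rank spectra such processes can have. The main difficulty is to keep a process bounded while its spectrum vanishes exactly on an arbitrary measurable set.

Earlier constructions restrict one of the two ingredients. Monotone transformations of Gaussian processes (Cario and Nelson, 1996; Grigoriu, 1998) give any marginal, but only some spectra. Gaussian moving averages give any spectral density; Backhausz and Virág (2017) use them to characterize the spectral measures of factors of iid when the marginal is free. Kay (2010) uses sums of random sinusoids for a class of marginals. Borichev, Sodin, and Weiss (2018) note that a random complex exponential realizes any spectral measure with constant modulus, show that ergodicity imposes restrictions on such processes, and ask for others. To my knowledge, it was not known whether every spectral density belongs to any bounded ergodic process. The analogous question for rank correlation matrices has a negative answer: all correlation matrices are Spearman matrices up to dimension nine (Devroye and Letac, 2015), but not in dimension twelve or more (Wang, Wang, and Wang, 2019).

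The proof uses three existing ideas. The spectrum of a slowly frequency-modulated signal is close to the distribution of its instantaneous frequency (Woodward's theorem; see Blachman and McAlpine, 1969). Many linear constraints can be enforced at once by the random walk of Lovett and Meka (2015). Approximate bounded solutions can be iterated into exact ones, as in de Leeuw, Kahane, and Katznelson (1977).

Section 2 sets up the problem, and section 3 states the results. Section 4 describes the construction behind them. Section 5 concludes. All proofs are in the Appendix.

Throughout, $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$, and $\|X\|=(\mathbb E|X|^2)^{1/2}$. For a sequence $c$ on $\mathbb Z$, I write $\hat c(\theta)=\sum_tc_te(-t\theta)$ and denote its $\ell^2$ norm by $|c|$. The variable $\Theta$ is uniform on $[0,2\pi)$ and independent of everything else.

## 2. Marginals, Spectra, and Three Constructions

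Let $\mathcal D$ be the set of even probability densities on $\mathbb T$. A real stationary process $(X_t)_{t\in\mathbb Z}$ has spectral density $\sigma^2f$, with $f\in\mathcal D$, if
$$\operatorname{Cov}(X_0,X_j)=\sigma^2\int_{\mathbb T}e(j\theta)f(\theta)\,d\theta,\qquad j\in\mathbb Z.$$
It is a *factor of iid* if $X_t=\Psi((\omega_{t+j})_{j\in\mathbb Z})$ for a measurable $\Psi$ and an iid sequence $\omega$. Countably many independent iid sequences can be merged into one. Factors of iid are mixing, and they have a spectral density whenever their variance is finite.

The standard constructions each miss part of the problem.

**Example 2.1** (Gaussian copulas). Transform a Gaussian process with autocorrelations $r(j)$ monotonically so that its marginal is uniform. The new autocorrelations are $(6/\pi)\arcsin(r(j)/2)$. The new spectral measure is therefore a positive combination of all odd convolution powers of the old one. If it has a density, that density cannot vanish on an interval. □

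**Example 2.2** (Linear processes). A moving average of nondegenerate iid variables is bounded only if its coefficients are absolutely summable. Its spectral density is then continuous. □

**Example 2.3** (Random sinusoids). Let $\rho\ge0$ and $\alpha\sim f$ be independent. Then $X_t=\rho\cos(2\pi\alpha t+\Theta)$ has spectral density $f\,\mathbb E\rho^2/2$, and its marginal is the law of $\rho\cos\Theta$. Unless it vanishes, this process is not ergodic. □

The last example identifies the relevant marginals. For an integrable function $p$ on $\mathbb R^2$, let $\bar p(x)=\int p(x,y)\,dy$ be its projection. I assume the following about the marginal $F$.

**Assumption A.** *$F$ has finite variance and density $\bar p$, where $p:\mathbb R^2\to[0,\infty]$ is a radial, lower semicontinuous probability density such that $\{p>0\}$ is an open disc or the whole plane.*

*Remark.* The uniform law on $[-a,a]$ satisfies Assumption A with
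$$p_a(z)=\frac{1\{|z|<a\}}{2\pi a\sqrt{a^2-|z|^2}}.$$
Every symmetric unimodal density is a mixture of such uniform densities, and mixtures of the $p_a$ are lower semicontinuous by Fatou's lemma. Hence all symmetric unimodal densities with finite variance are covered. Assumption A also allows bimodal densities.

## 3. Exact Realization by Factors of iid

The main result places no condition on the spectral density.

**Theorem 3.1.** *Suppose $F$ satisfies Assumption A and has variance $\sigma^2$. For every $f\in\mathcal D$, there is a factor of iid with marginal distribution $F$ and spectral density $\sigma^2f$.*

*Remarks.* 1. The factor must be two-sided in general. A nonconstant square-integrable process of the form $\Psi(\omega_t,\omega_{t-1},\dots)$ is purely nondeterministic, which forces $\int\log f>-\infty$.

2. By the result of Foiaș and Strătilă (1968), $f$ cannot be replaced by an arbitrary continuous spectral measure, even if only ergodicity is required.

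Rotational symmetry is necessary, even among all stationary processes.

**Proposition 3.2.** *Let $F$ have mean zero and variance $\sigma^2<\infty$. Suppose that for every $f\in\mathcal D$ some stationary process has marginal $F$ and spectral density $\sigma^2f$. Then $F$ is the law of $\rho\cos\Theta$ for some random $\rho\ge0$.*

Adding a small independent normal variable to $\rho\cos\Theta$ gives a law that satisfies Assumption A. Thus, in the quadratic Wasserstein distance, the closure of the class of centered marginals that factors of iid can combine with every spectral density is exactly the class of laws of $\rho\cos\Theta$ with $\mathbb E\rho^2<\infty$.

The first application concerns ranks. A stationary process with continuous marginal $F$ has Spearman autocorrelations $\operatorname{Corr}(F(X_0),F(X_j))$. Their Fourier transform is the Spearman spectrum, which exists without moment conditions; see Kley, Volgushev, Dette, and Hallin (2016).

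**Corollary 3.3.** *Let $F$ be any continuous distribution function. A sequence is the Spearman autocorrelation function of a factor of iid with marginal $F$ if and only if it equals $j\mapsto\int e(j\theta)f(\theta)\,d\theta$ for some $f\in\mathcal D$.*

The second application identifies the smallest amplitude bound that accommodates all spectra.

**Corollary 3.4.** *If $a>\sqrt2$, then every $f\in\mathcal D$ is the spectral density of a centered factor of iid with $|X_t|\le a$ almost surely. If $a<\sqrt2$, this fails for some $f\in\mathcal D$, even among all centered stationary processes.*

## 4. Localized Synthesis

Theorem 3.1 is proved by adding up processes that resemble Example 2.3 over long stretches of time, with an amplitude distribution that depends on a slowly varying regime. For a stationary process $S$ with finitely many values, define the *switching rate*
$$\operatorname{sw}(S)=\mathbb P(S_0\neq S_1).$$
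Random subsets of $\mathbb Z$ are identified with their indicator processes.

**Proposition 4.1.** *Let $f\in\mathcal D$, $R<\infty$, $\eta>0$, and $\delta_1,\delta_2,\ldots>0$. There are $\gamma_0,\gamma_1,\ldots>0$, depending only on these data, with the following property.*

*Let a finitely valued process $S$ and random sets $Q_1,Q_2,\dots$ be factors of an iid sequence $\omega$, with $\operatorname{sw}(S)\le\gamma_0$ and $\operatorname{sw}(Q_i)\le\gamma_i$. For each value $a$ of $S$, let $\nu_a$ be a law on $[0,R_a]$, where $R_a\le R$. Suppose $R_{S_t}=0$ for $t\in\bigcup_iQ_i$. Put $\sigma^2=\frac12\mathbb E\int r^2\,d\nu_{S_0}(r)$. Then, with $\omega'$ a further independent iid sequence, there are a factor $Y$ of $(\omega,\omega')$ and a function $Y^*$ of $(\omega,\omega')$ such that*

(a) *given $\omega$, the processes $Y$ and $-Y$ have the same law, and $Y$ has a spectral density that is at most $\sigma^2f$ almost everywhere;*

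(b) *almost surely, $|Y_t|\le R_{S_t}+\eta$ for all $t$, and $|Y_t|\le\delta_i$ for all $i$ and all $t\in Q_i$;*

(c) *$\|Y_0-Y^*\|\le\eta$, and given $\omega$, $Y^*$ has the law of $\rho\cos\Theta$ with $\rho\sim\nu_{S_0}$.*

*Remarks.* 1. Since $\|Y^*\|=\sigma\le R$, part (c) shows that little spectral mass is lost:
$$\sigma^2-\|Y_0\|^2\le2R\eta.\tag{4.1}$$

2. The process $Y$ is obtained from a train of windowed sinusoids by deleting the frequencies at which the train has too much power. The deleted part has small variance, but it is generally unbounded. I make it uniformly small by changing a small proportion of the coefficients in the train.

Proposition 4.1 leaves a small error in the marginal and a small deficit in the spectrum. I remove both by filling the time axis in stages, keeping the unfilled part almost silent. Each stage adds a little noise on the filled part, which smooths the marginal error. The smoothed error is then cancelled by the choice of amplitudes on a newly filled part. The spectral deficit is supplied by a separate process of small amplitude. Because the deficit can have arbitrarily fine structure, this process gets its own, slower, system of silent sets. Later stages operate where all earlier processes are silent.

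## 5. Conclusion

For marginals that satisfy Assumption A, mixing imposes no restriction on the spectral density, and up to closure no other centered marginals have this property. In particular, neither uniform marginals nor a hard bound slightly above the amplitude of a sinusoid limit the shape of a spectrum. The proof is an existence argument and gives no mixing rate. It also does not decide which boundary cases, such as the arcsine law itself, are compatible with all spectral densities.

# Appendix

## A. Proofs

*Proof of Theorem 3.1.* I use Proposition 4.1, which is proved below. The proof has four steps: I fix all tolerances in advance, set up the induction, carry out one stage, and pass to the limit.

*Step* (i): Let $D=\{p>0\}$ and $P_0=0$. There are continuous radial functions $P_k$ with compact support in $D$ such that
$$P_{k-1}\le P_k<p\ \text{ on }D,\qquad\int P_k=1-2^{-k^2},\qquad k\ge1,$$
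and with the following property. If $r_k$ is the largest modulus of a point in the support of $P_k$, then there are $a_k>r_k$ and $c_k>0$ with
$$P_{k+1}-P_k\ge c_k\quad\text{on }\{|z|\le a_k\}.\tag{A.1}$$

To see this, suppose $P_k$ is given and choose $a_k>r_k$ smaller than the radius of $D$. The function $p-P_k$ is positive and lower semicontinuous on $D$. It is therefore bounded away from zero on compact subsets of $D$, and it is an increasing limit of nonnegative continuous radial functions with compact support in $D$. Choose such a minorant that is positive on $\{|z|\le a_k\}$ and has integral greater than $2^{-k^2}-2^{-(k+1)^2}$. Scale it down to this integral and call it $P_{k+1}-P_k$. The same argument gives $P_1$. Note that $a_k\le r_{k+1}$ and that $P_k\to p$ in $L^1$.

Choose a smooth radial probability density $\psi_k$, supported in a disc of radius $h_k\le\min\{2^{-k},(a_k-r_k)/2\}$, such that
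$$\sup|P_k*\psi_k-P_k|\le c_k/2.\tag{A.2}$$
Choose $\delta_k\downarrow0$ with
$$3\delta_k\le(a_k-r_k)/2,\qquad a_k\delta_k\sup|\bar\psi_k'''|\le c_k/2.\tag{A.3}$$
Put $R_k=r_k+1$ and choose $\eta_k>0$ with
$$2\sqrt{(1+2R_k)\eta_k}+\eta_k\le2^{-k-1}\delta_{k+1}.\tag{A.4}$$
Let $\gamma_0^k,\gamma_1^k,\dots$ be the numbers given by Proposition 4.1 for $f$, $R_k$, $\eta_k$, and $(2^{-k-1}\delta_i)_{i\ge1}$. Define
$$\Gamma_i=\frac1{2i}\min\{\gamma_0^k,\gamma_i^k:1\le k\le i\}.$$

*Step* (ii): Call a factor of iid $\Lambda$ with values in $\{1,2,\dots\}$ a *level process* if
$$\mathbb P(\Lambda_0\ge i)=2^{1-i},\qquad\operatorname{sw}(\{\Lambda\ge i\})\le\Gamma_i,\qquad i\ge1.$$
Level processes exist, and their switching rates can be made smaller than any prescribed positive sequence. Indeed, take independent stationary binary processes $J^i$, $i\ge2$, with $\mathbb P(J_0^i=0)=(1-2^{1-i})/(1-2^{-i})$, where $J^i$ is resampled at the times of an iid marking of intensity $\beta_i$. Let $\Lambda_t$ be the largest $i$ with $J_t^i=1$, or $1$ if there is none. Then $\Lambda_0$ has the required law and $\operatorname{sw}(\{\Lambda\ge i\})\le\sum_{l\ge i}\beta_l$.

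I construct independent level processes $\Lambda^0,\Lambda^1,\dots$, starting with an arbitrary $\Lambda^0$, and put
$$\Omega_k=\{t:\Lambda_t^j\ge k\text{ for all }0\le j\le k-2\}.$$
Then $\mathbb Z=\Omega_1\supset\Omega_2\supset\cdots$ and $\mathbb P(0\notin\Omega_{k+1})=1-2^{-k^2}=\int P_k$.

Stage $k\ge1$ begins with $\Lambda^0,\dots,\Lambda^{k-1}$, so $\Omega_{k+1}$ is already defined. It produces a process $Y^k$, the level process $\Lambda^k$, and a process $W^k$, in that order. Each of $Y^k$ and $W^k$ comes from Proposition 4.1, with $\omega$ the sequence that generates the level processes built so far and with a fresh $\omega'$. Given the sequences that generate the level processes, all the $Y^k$ and $W^k$ are therefore independent and symmetric. In particular, their spectral densities add.

Let $X^0=0$ and $X^k=\sum_{j\le k}(Y^j+W^j)$. The measure
$$\mu_k=\mathbb P(X_0^k\in\cdot\,,\ 0\notin\Omega_{k+1})$$
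is symmetric and has mass $\int P_k$. I maintain four properties.

(I) $|X_t^k|\le r_k+3\delta_k$ for all $t$.

(II) $|\int\phi\,d\mu_k-\int\phi\bar P_k|\le3\delta_k\operatorname{Lip}(\phi)$ for every Lipschitz function $\phi$.

(III) $X^k$ has spectral density $s_kf-d_k$, where $s_k$ is a constant, $d_k\ge0$, and $\int d_k\le\eta_{k+1}$.

(IV) For $i>k$ and $t\in\Omega_i$, both $|Y_t^k|$ and $|W_t^k|$ are at most $2^{-k-1}\delta_i$, however the later level processes are chosen.

Property (III) holds for $k=0$ with $s_0=0$ and $d_0=0$.

*Step* (iii): Suppose the stages before $k$ are complete. By (IV),
$$|X_t^{k-1}|\le\delta_k\quad\text{for }t\in\Omega_k.\tag{A.5}$$

I first choose the planar density $p_k$ to be used on $\Omega_k\setminus\Omega_{k+1}$. Let $p_1=P_1$. For $k\ge2$, the function $(\mu_{k-1}-\bar P_{k-1})*\bar\psi_{k-1}$ is smooth and even. By (I) and (A.3), it is supported in $[-a_{k-1},a_{k-1}]$. By (II), its second derivative is bounded by $3\delta_{k-1}\sup|\bar\psi_{k-1}'''|$. Lemma A.1 below and (A.3) show that it is the projection of a radial function $E_k$ that is supported in $\{|z|\le a_{k-1}\}$ and satisfies $|E_k|\le c_{k-1}/2$. Define
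$$p_k=P_k-P_{k-1}*\psi_{k-1}-E_k.$$
By (A.1) and (A.2), and because projection commutes with convolution,
$$0\le p_k\le2(P_k-P_{k-1}),\qquad\mu_{k-1}*\bar\psi_{k-1}+\bar p_k=\bar P_k.\tag{A.6}$$
In particular, $\int p_k=\mathbb P(0\in\Omega_k\setminus\Omega_{k+1})$.

Let $S_t$ record which of the following three regimes contains $t$.

- On $\mathbb Z\setminus\Omega_k$, which is empty if $k=1$, the amplitude law is that of $|z|$ under $\psi_{k-1}$. The amplitude bound is $h_{k-1}$.
- On $\Omega_k\setminus\Omega_{k+1}$, it is the law of $|z|$ under $p_k/\int p_k$. The bound is $r_k$.
- On $\Omega_{k+1}$, the amplitude and its bound are zero.

Let $Q_i=\emptyset$ for $i\le k$. For $i>k$, let $Q_i=\{t:\Lambda_t^j\ge i\text{ for all }j\le k-1\}$, so that $\Omega_i\subset Q_i\subset\Omega_{k+1}$. The switching rates satisfy
$$\operatorname{sw}(S)\le(k-1)\Gamma_k+k\Gamma_{k+1}\le\gamma_0^k,\qquad\operatorname{sw}(Q_i)\le k\Gamma_i\le\gamma_i^k\quad(i>k).$$
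Proposition 4.1 therefore provides $Y^k$ and $Y^*$, and $Y^k$ satisfies (IV). Write $\sigma_k^2=\|Y^*\|^2$ and $s_k=s_{k-1}+\sigma_k^2$. The spectral density of $X^{k-1}+Y^k$ is $s_kf-d$, where $d\ge0$ is even. By (III) and (4.1),
$$\int d\le(1+2R_k)\eta_k.$$

If $\int d=0$, let $W^k=0$ and take any level process as $\Lambda^k$. Otherwise, apply Proposition 4.1 to the density $d/\int d$, the bound $R=2(\int d)^{1/2}$, the sequence $(2^{-k-1}\delta_i)_{i\ge1}$, and a tolerance $\eta\le\eta_k$ with $2R\eta\le\eta_{k+1}$. Use the two regimes $\{\Lambda^k<k+2\}$ and $\{\Lambda^k\ge k+2\}$, the sets $Q_i=\{\Lambda^k\ge i\}$ for $i\ge k+2$, and $Q_i=\emptyset$ otherwise. Choose the level process $\Lambda^k$ slow enough for the proposition to apply.

The amplitude is zero in the second regime. In the first it is the constant that makes $\sigma^2=\int d$. This constant is at most $R$ because the first regime has probability at least $1/2$. Call the resulting process $W^k$. Its spectral density is at most $d$, and (4.1) gives (III). By (A.4),
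$$|W_t^k|\le R+\eta\le2^{-k-1}\delta_{k+1}\quad\text{for all }t.$$
This gives (IV) for $i=k+1$. For $i\ge k+2$, (IV) follows from $\Omega_i\subset\{\Lambda^k\ge i\}$.

It remains to check (I) and (II). Both $\eta_k$ and $|W_t^k|$ are at most $\delta_k$. For $t\notin\Omega_k$,
$$|X_t^k|\le r_{k-1}+3\delta_{k-1}+h_{k-1}+2\delta_k\le a_{k-1}+2\delta_k\le r_k+2\delta_k.$$
For $t\in\Omega_k$, (A.5) gives $|X_t^k|\le r_k+3\delta_k$. This proves (I).

Now put $X^*=X_0^{k-1}1\{0\notin\Omega_k\}+Y^*$. By conditional independence and (A.6), the measure $\mathbb P(X^*\in\cdot\,,\ 0\notin\Omega_{k+1})$ has density $\bar P_k$. By (A.5) and Proposition 4.1(c), $\mathbb E|X_0^k-X^*|\le3\delta_k$. This proves (II).

*Step* (iv): With $h_0=0$, (A.6) implies
$$\sigma_k^2\le h_{k-1}^2+2\int x^2(\bar P_k-\bar P_{k-1})(x)\,dx.$$
Hence $s_k$ increases to a finite limit $s$. The variables $X_0^k$ have orthogonal increments and variances at most $s$, so they converge in $L^2$. The limits $X_t$ form a factor of iid. By (III) and $\eta_k\to0$, its spectral density is $sf$.

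Since $\bar P_k\to\bar p$ in $L^1$ and $\mathbb P(0\in\Omega_{k+1})\to0$, property (II) shows that $X_0$ has law $F$. Comparing variances gives $s=\sigma^2$. □

The following lemma is the classical Abel inversion formula.

**Lemma A.1.** *A smooth even function $h$ supported in $[-a,a]$ is the projection of a radial function $E$ supported in $\{|z|\le a\}$ with $\sup|E|\le(a/\pi)\sup|h''|$.*

*Proof of Lemma A.1.* Let $H(s)=h(\sqrt s)$. Since $h'(0)=0$, we have $|H'|\le\frac12\sup|h''|$. Define
$$E(z)=-\frac1\pi\int_{\mathbb R}H'(|z|^2+u^2)\,du.$$
The support and the bound are immediate. In polar coordinates, $\bar E(x)=-\int_0^\infty H'(x^2+s)\,ds=h(x)$. □

*Proof of Proposition 3.2.* Fix an irrational $\alpha$, and let $f_n\in\mathcal D$ converge weakly to the uniform law on $\{\alpha,-\alpha\}$. The corresponding processes have a fixed marginal, so a subsequence converges in law to a stationary process $X$ with marginal $F$. By uniform integrability, $\mathbb EX_0X_j=\sigma^2\cos2\pi\alpha j$.

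It follows that $X_{t+1}+X_{t-1}=2\cos(2\pi\alpha)X_t$ almost surely. Thus $X_t=\operatorname{Re}(Ze(\alpha t))$ for a unique complex random variable $Z$. By stationarity, $Z$ and $Ze(\alpha)$ have the same law. Since $\alpha$ is irrational, the law of $Z$ is rotation invariant. Take $\rho=|Z|$. □

*Proof of Corollary 3.3.* Necessity holds because $F(X_t)$ is a bounded factor of iid. For sufficiency, Theorem 3.1 gives a factor of iid $U$ that is uniform on $[-\frac12,\frac12]$ and has spectral density $f/12$. Let $X_t=F^{-1}(U_t+\frac12)$. Continuity of $F$ gives $F(X_t)=U_t+\frac12$ almost surely. □

*Proof of Corollary 3.4.* If $a>\sqrt2$, there is a radial probability density that is positive and continuous on $\{|z|<a\}$, vanishes elsewhere, and has $\int|z|^2p=2$. Its projection has variance one, so Theorem 3.1 applies.

Conversely, suppose the bound $a$ is attainable for every $f$. The limit argument in the proof of Proposition 3.2 also applies to uniformly bounded processes. It gives a variable $\rho\cos\Theta$ with variance one that is bounded by $a$. Then $\rho\le a$ almost surely and $\mathbb E\rho^2=2$, so $a\ge\sqrt2$. □

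*Proof of Proposition 4.1.* Fix $\epsilon\in(0,1/4)$, to be taken small in terms of $R$ and $\eta$. Let $K=K(\epsilon)$ be the constant in Lemma A.2 below. I construct the sinusoids, place them on the time axis, choose their coefficients on a finite interval, and pass to a stationary limit.

*Step* (i): Choose a Schwartz probability density $\varphi$ on $\mathbb R$ with $\int_{|x|>\epsilon}\varphi\le\epsilon$ whose Fourier transform is supported in $[-J,J]$ for some integer $J$. Let $w=1_{[0,1)}*\varphi$. Then $w\ge0$ and $\int w^2\le1$, and
$$\sum_kw(x-x_k)\le1\quad\text{whenever the points }x_k\text{ are at least }1\text{ apart.}\tag{A.7}$$

Fix an even Schwartz function $\kappa$ whose Fourier transform equals one on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$. Let $C_\kappa\ge1$ bound $\sum_{j\in\mathbb Z}|\kappa(x-j)|$ for all $x$. Put $b=\epsilon/(4C_\kappa)$ and choose $\zeta>0$ with
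$$4JK(2R^2/b^2+2)\zeta\le\epsilon.\tag{A.8}$$

Let $m=4Jq$ for a large integer $q$, and define $u_\alpha(t)=w(t/m)e(\alpha t)$ for $t\in\mathbb Z$ and $\alpha\in\mathbb T$. By Poisson summation,
$$\hat u_\alpha(\theta)=m\hat w(m(\theta-\alpha)),\qquad|\theta-\alpha|\le\tfrac12.$$
Hence $m^{-1}\int|\hat u_\alpha|^2f(\alpha)\,d\alpha$ converges in $L^1(\mathbb T)$ to $f\int w^2$ as $m\to\infty$. For fixed $m$, the function $|\hat u_\alpha|^2$ depends continuously on $\alpha$ in $L^1$. We can therefore fix $m\ge2/\epsilon$ and a probability vector $(\pi_\alpha)$ on finitely many frequencies, say $A$ of them, such that
$$f_m=\frac1m\sum_\alpha\pi_\alpha|\hat u_\alpha|^2\quad\text{satisfies}\quad\int(f_m-f)^+\le\epsilon\zeta.$$

Let $G=\{f_m\le(1+\epsilon)f\}$. Off $G$ we have $f_m\le2(f_m-f)/\epsilon$. Split $u_\alpha=g_\alpha+h_\alpha$, where $\hat g_\alpha=\hat u_\alpha1_G$. Then
$$\frac1m\sum_\alpha\pi_\alpha|\hat g_\alpha|^2\le(1+\epsilon)f,\qquad\frac1m\sum_\alpha\pi_\alpha|h_\alpha|^2\le2\zeta.\tag{A.9}$$

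Both $\hat g_\alpha$ and $\hat h_\alpha$ are supported within distance $1/(4q)$ of $\alpha$. For any $z\in\ell^2$ with this property and any coset $\mathcal L$ of $q\mathbb Z$, the sampling theorem gives $z(0)=\sum_{s\in\mathcal L}\kappa(s/q)e(-\alpha s)z(s)$. Therefore
$$|z(0)|\le\sum_{s\in\mathcal L}|\kappa(s/q)|\,|z(s)|.\tag{A.10}$$

I now fix the remaining constants. Let $b_i=\delta_i/(4C_\kappa A)$. Choose $M_i$ such that, for every coset $\mathcal L$,
$$(R+1)\sum_{s\in\mathcal L,\,|s|>M_i}|\kappa(s/q)|\le\delta_i/2.\tag{A.11}$$
Choose integers $L_i\ge M_i$ and then $\gamma_i>0$ such that
$$\frac{R^2}{b_i^2}\sum_\alpha\sum_{|t|>L_i}|g_\alpha(t)|^2+4AL_i\gamma_i\le2^{-i}\zeta.\tag{A.12}$$
By dominated convergence, there is $N\ge m/\epsilon$ such that
$$\frac{A^2R^2}{b^2}\sum_\alpha\sum_t|h_\alpha(t)|^2\min\{1,|t|/N\}\le\zeta.\tag{A.13}$$
Finally, let $\gamma_0=\epsilon/(4m)$. None of these choices involves $S$, the $Q_i$, or the $\nu_a$.

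*Step* (ii): Mark each integer independently with probability $1/N$. The marks divide $\mathbb Z$ into *stretches*. Give each stretch an independent frequency with law $\pi$. Cut each stretch from its left end into *blocks* of $m$ sites, and discard the incomplete remainder. Keep a block $[t,t+m)$ only if $S$ is constant on $[t-m,t+2m)$.

Index the kept blocks by $k$. Let $t_k$ be the left endpoint of block $k$ and $\alpha_k$ the frequency of its stretch. The points $t_k$ form a stationary set of intensity at most $1/m$. Attach to each block, independently, an amplitude $\rho_k\sim\nu_{S_{t_k}}$, a uniform phase $\phi_k\in\mathbb T$, and a Brownian motion $B_k$. Let $\xi_k=\pm1$ be the point where $B_k$ first leaves $(-1,1)$. All of this can be generated from $\omega$ and an independent iid sequence $\omega'$ in a way that commutes with shifts. I call everything except the Brownian motions the *environment*.

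Let $\mathcal E$ be the event that $0$ lies in a kept block $k_0$ and $-t_{k_0}/m\in[\epsilon,1-\epsilon]$. Then
$$\mathbb P(\mathcal E^c)\le m/N+4m\gamma_0+2\epsilon+2/m\le5\epsilon.\tag{A.14}$$
On $\mathcal E$, define
$$Y^*=\xi_{k_0}\rho_{k_0}\cos2\pi(\phi_{k_0}-\alpha_{k_0}t_{k_0}).$$
Off $\mathcal E$, let $Y^*=\rho\cos\Theta$ with fresh variables $\rho\sim\nu_{S_0}$ and $\Theta$. Since $\mathcal E$ depends only on $\omega$ and the marks, $Y^*$ has the conditional law required in (c).

*Step* (iii): Let $I$ be an interval of $n$ integers, where $m$ divides $n$, and let $\mathcal L_I=\min I+q\mathbb Z$. For real coefficients $v_k$ indexed by the blocks with $t_k\in I$, define
$$Z_\alpha^I(t)=\sum_{k:\,t_k\in I,\ \alpha_k=\alpha}v_k\rho_ke(\phi_k)g_\alpha(t-t_k).$$
Define $H_\alpha^I$ and $U_\alpha^I$ in the same way, with $h_\alpha$ and $u_\alpha$ in place of $g_\alpha$. Thus $Z_\alpha^I=U_\alpha^I-H_\alpha^I$. Put $Y_t^I=\operatorname{Re}\sum_\alpha Z_\alpha^I(t)$.

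For each $s\in I\cap\mathcal L_I$ and each $\alpha$, impose the following linear constraints on $v$.

1. The real and imaginary parts of $H_\alpha^I(s)$ are at most $b$ in absolute value if the stretch containing $s$ has frequency $\alpha$, and at most $b/A$ otherwise.
2. For each $i$ with $\operatorname{dist}(s,Q_i)\le M_i$, the real and imaginary parts of $Z_\alpha^I(s)$ are at most $b_i$ in absolute value.

In the second family only the infimum of the applicable $b_i$ matters, so there are finitely many constraints. Conditionally on the environment, let $v$ be the vector provided by Lemma A.2.

That lemma charges the cost $\min\{1,|a|^2/\beta^2\}$ for a constraint $|\langle a,v\rangle|\le\beta$. I bound the expected total cost at a fixed $s$. The two vectors that correspond to $H_\alpha^I(s)$ have total squared norm at most
$$R^2\sum_{k:\,\alpha_k=\alpha}|h_\alpha(s-t_k)|^2.$$
By (A.9), the constraints with bound $b$ therefore cost at most $2R^2\zeta/b^2$ in expectation.

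The constraints with bound $b/A$ involve only blocks outside the stretch of $s$. Sites $s$ and $t$ lie in different stretches with probability at most $|s-t|/N$. By (A.13), these constraints cost at most $\zeta$ in expectation.

Consider the second family for a fixed $i$. The indicator of $Q_i$ is nonconstant on $[s-L_i,s+L_i]$ with probability at most $2L_i\gamma_i$, and the cost is never more than $2A$. If the indicator is constant there and the constraints apply, then this interval lies in $Q_i$. All blocks that start in it then have $\rho_k=0$. By (A.12), the expected cost is at most $2^{-i}\zeta$.

There are $n/q=4Jn/m$ sample points and at most $n/m$ coefficients. Lemma A.2(iii) and (A.8) give
$$\mathbb E\sum_{t_k\in I}(v_k-\xi_k)^2\le2\epsilon n/m.\tag{A.15}$$

Next, let $c$ be a real, finitely supported sequence. Apply Lemma A.2(ii) given the environment, extend the resulting sum to all blocks, and average over the phases and frequencies. This yields
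$$\Big\|\sum_tc_tY_t^I\Big\|^2\le\frac{1+\epsilon}2\,\mathbb E\sum_k\rho_k^2\sum_\alpha\pi_\alpha\Big|\sum_tc_tg_\alpha(t-t_k)\Big|^2.$$
By stationarity, for every $u\in\mathbb Z$,
$$m\,\mathbb E\sum_k\rho_k^21\{t_k=u\}=\mathbb E\sum_k\rho_k^21\{0\in\text{block }k\}\le2\sigma^2.$$
Parseval's identity and (A.9) now give
$$\Big\|\sum_tc_tY_t^I\Big\|^2\le(1+\epsilon)^2\sigma^2\int|\hat c|^2f.\tag{A.16}$$

*Step* (iv): Suppose $0\in I$, and define
$$\Delta^I=\sum_\alpha\sum_{s\in\mathcal L_I\setminus I}|\kappa(s/q)|\big(|H_\alpha^I(s)|+|Z_\alpha^I(s)|\big).$$
By Lemma A.2(ii), $\|H_\alpha^I(s)\|$ and $\|Z_\alpha^I(s)\|$ are bounded uniformly in $I$ and $s$. Hence $\mathbb E\Delta^I$ is bounded and tends to zero as $\operatorname{dist}(0,I^c)\to\infty$.

The first family of constraints gives $\sum_\alpha|H_\alpha^I(s)|\le4b$ on $I\cap\mathcal L_I$. By (A.10),
$$\sum_\alpha|H_\alpha^I(0)|\le\epsilon+\Delta^I.\tag{A.17}$$
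A kept block on which $S$ differs from $S_0$ is at distance at least $m$ from $0$. The total weight $\sum w(-t_k/m)$ of these blocks is at most $\int_{|x|\ge1}\varphi\le\epsilon$. Together with (A.7) and (A.17), this shows that
$$|Y_0^I|\le R_{S_0}+\epsilon(R+1)+\Delta^I.\tag{A.18}$$

On $I\cap\mathcal L_I$ we also have $\sum_\alpha|Z_\alpha^I(s)|\le R+4b\le R+1$. If $0\in Q_i$ and $|s|\le M_i$, the second family of constraints improves this to $2Ab_i$. By (A.10) and (A.11),
$$|Y_0^I|\le\delta_i+\Delta^I\quad\text{on }\{0\in Q_i\}.\tag{A.19}$$

On $\mathcal E$ we have $w(-t_{k_0}/m)\ge1-\epsilon$, so by (A.7) all other blocks have total weight at most $\epsilon$. If in addition $t_{k_0}\in I$, then
$$|Y_0^I-Y^*|\le R|v_{k_0}-\xi_{k_0}|+2\epsilon R+\epsilon+\Delta^I.\tag{A.20}$$

Now average over the $n$ intervals of length $n$ that contain $0$:
$$Y_t^{(n)}=\frac1n\sum_{I\ni0}Y_t^I.$$
By (A.16), the variables $Y_t^I$ are uniformly bounded in $L^2$. Along a subsequence, $Y_0^{(n)}$ therefore converges weakly in $L^2$ to a function $\tilde Y_0$ of $(\omega,\omega')$. Let $\tilde Y_t$ be its shifts. The shift of $Y_0^{(n)}$ by $t$ is $n^{-1}\sum_{I\ni t}Y_t^I$, which differs from $Y_t^{(n)}$ by $O(|t|/n)$ in $L^2$. Hence $Y_t^{(n)}$ converges weakly to $\tilde Y_t$ for every $t$.

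Continuous convex functionals on $L^2$ are weakly lower semicontinuous, and the average of $\mathbb E\Delta^I$ tends to zero. It follows that $\tilde Y$ satisfies (A.16), and that it satisfies (A.18) and (A.19) almost surely without the term $\Delta^I$.

By stationarity, (A.15), and the Cauchy–Schwarz inequality,
$$\frac1n\sum_{I\ni0}\mathbb E\big[|v_{k_0}-\xi_{k_0}|;\ \mathcal E,\ t_{k_0}\in I\big]\le\frac mn\,\mathbb E\sum_{t_k\in I}|v_k-\xi_k|\le\sqrt{2\epsilon},$$
where the middle expression does not depend on $I$. On $\mathcal E$, all but at most $m$ of the intervals contain $t_{k_0}$. Combining (A.14), (A.18), and (A.20) gives
$$\mathbb E|\tilde Y_0-Y^*|\le C(R+1)\sqrt\epsilon$$
for an absolute constant $C$.

Put $Y=\tilde Y/(1+\epsilon)$. Both $\tilde Y_0$ and $Y^*$ are bounded by $2(R+1)$, so (b) and (c) hold once $\epsilon$ is small enough in terms of $R$ and $\eta$.

By the Fejér–Riesz theorem, every nonnegative even trigonometric polynomial has the form $|\hat c|^2$ with $c$ real. Thus (A.16) shows that the spectral measure of $Y$ is at most $\sigma^2f(\theta)\,d\theta$. Finally, reversing the signs of all Brownian motions preserves the law of $\omega'$ and reverses the sign of every $Y^I$. It therefore reverses the sign of the weak limit. This proves (a). □

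The last lemma uses the walk of Lovett and Meka (2015) in continuous time. I add a rule that stops a coordinate once the constraints have slowed it down by a fixed amount. This rule is what keeps the covariance below $(1+\epsilon)$ times the identity.

**Lemma A.2.** *For every $\epsilon\in(0,1)$ there is $K<\infty$ with the following property. Let $a_1,\dots,a_r\in\mathbb R^n$ and $\beta_1,\dots,\beta_r\ge0$. Let $B$ be a standard Brownian motion in $\mathbb R^n$, and let $\xi_k$ be the point where $B_k$ first leaves $(-1,1)$. There is a random vector $v$, jointly measurable in $B$ and the data and odd in $B$, such that*

(i) *$|v_k|\le1$ for all $k$ and $|\langle a_j,v\rangle|\le\beta_j$ for all $j$;*

(ii) *$\mathbb E\langle c,v\rangle^2\le(1+\epsilon)|c|^2$ for all $c\in\mathbb R^n$;*

(iii) *$\mathbb E|v-\xi|^2\le\epsilon n+K\sum_{j:\,a_j\ne0}\min\{1,|a_j|^2/\beta_j^2\}$.*

*Proof of Lemma A.2.* Discard the constraints with $a_j=0$. Let $h=\epsilon/8$ and $T=32/\epsilon$. I define $x(s)\in\mathbb R^n$ and delays $\ell_k(s)$, all starting at zero.

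Call coordinate $k$ *frozen* if $|x_k|=1$ or $\ell_k=\epsilon$. Call constraint $j$ *tight* if $|\langle a_j,x\rangle|=\beta_j$. Let $D(s)$ be the diagonal projection onto the coordinates that are not frozen. Let $P(s)$ be the orthogonal projection onto the vectors in the range of $D(s)$ that are orthogonal to all tight $a_j$. Set
$$dx=P\,dB,\qquad d\ell_k=(D_{kk}-P_{kk})\,ds.$$
Frozen coordinates stay frozen and tight constraints stay tight. The projections therefore change at most $n+r$ times, and the process is well defined between successive stopping times. Let $v=x(T)$. It is measurable and odd in $B$, and (i) holds by continuity of the paths.

Since $P\preceq D$, we have $\mathbb Evv^\top=\mathbb E\int_0^TP\,ds\preceq\mathbb E\int_0^TD\,ds$. The last matrix is diagonal, with entries
$$\mathbb E\int_0^TP_{kk}\,ds+\mathbb E\ell_k(T)=\mathbb Ev_k^2+\mathbb E\ell_k(T)\le1+\epsilon.$$
This proves (ii).

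By (ii) and Chebyshev's inequality, constraint $j$ is tight at time $T$ with probability at most $2\min\{1,|a_j|^2/\beta_j^2\}$. The trace of $D-P$ is at most the number of tight constraints. Hence
$$\sum_k\mathbb E\ell_k(T)\le2T\sum_j\min\{1,|a_j|^2/\beta_j^2\}.\tag{A.21}$$
The martingale $M_k(s)=x_k(s)-\int_0^sD_{kk}\,dB_k$ has quadratic variation $\ell_k(s)$. By the inequalities of Doob and Markov,
$$\mathbb P\Big(\sup_{s\le T}|M_k(s)|\ge h\ \text{ or }\ \ell_k(T)=\epsilon\Big)\le(h^{-2}+\epsilon^{-1})\,\mathbb E\ell_k(T).\tag{A.22}$$

Call $B_k$ *decisive* if, for one of the two signs, it reaches $\pm(1+h)$ by time $T$ without first visiting $\mp(1-h)$. That sign is then $\xi_k$. From $1-h$, Brownian motion reaches $-(1-h)$ before $1+h$ with probability $h$. Its mean exit time from $(-2,2)$ is $4$. Thus $B_k$ fails to be decisive with probability at most $h+4/T=\epsilon/4$.

Suppose $B_k$ is decisive, say with $\xi_k=1$, and the event in (A.22) does not occur. Until it freezes, $x_k$ differs from $B_k$ by less than $h$. It must therefore freeze before $B_k$ reaches $1+h$. It cannot freeze at $-1$, and it does not freeze because of its delay. Hence $v_k=1=\xi_k$.

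Since $|v_k-\xi_k|\le2$, summing over $k$ and using (A.21) and (A.22) proves (iii) with $K=8T(h^{-2}+\epsilon^{-1})$. □
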